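\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic codes with two primitive nonzeros]
{Short proofs for binary cyclic codes with two primitive nonzeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feng--Leung--Xiang bound on the minimum weight of a binary cyclic code with two primitive nonzeros, in a slightly stronger form. We also give a short derivation of the Walsh spectrum of $\Tr(x^d)$ over $\F_{2^{2t}}$ for $d=3+2^{t+1}$, $\gcd(d,2^{2t}-1)=1$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns words of small weight in binary cyclic codes with two primitive nonzeros. Fix $q=2^m$, a primitive element $\alpha$ of $\F=\F_q$, and a positive integer $d$ prime to $q-1$. Write $\Tr$ for the absolute trace. The cyclic code $\C_d$ with nonzeros $\alpha^{-1}$ and $\alpha^{-d}$ consists of the words
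\[
c(b,a)=\big(\Tr(bx^d+ax)\big)_{x\in\F^*},\qquad a,b\in\F,
\]
and it has dimension $2m$ unless $d$ is a power of $2$ modulo $q-1$. Its weights are governed by the \emph{Walsh coefficients} $W_d(a)$ of $\Tr(x^d)$:
\begin{equation}\label{weight}
\operatorname{wt}c(1,a)=\frac{q-W_d(a)}{2},\qquad
W_d(a)=\sum_{x\in\F}(-1)^{\Tr(x^d+ax)}.
\end{equation}
The multiset of these coefficients is the \emph{Walsh spectrum}. Since $x\mapsto x^d$ permutes $\F$, we have $W_d(0)=0$. The following conjecture is attributed to Sarwate; see \cite{AL}.

\begin{conj}\label{conj}
If $m=2t$, then $W_d(a)\geq 2^{t+1}$ for some $a\in\F^*$.
\end{conj}

Charpin \cite{Ch} settled the case of Niho exponents. For arbitrary $d$, the main theorem of Feng, Leung and Xiang \cite[Theorem 2.2]{FLX} provides an $a\in\F^*$ with
\begin{equation}\label{flx}
W_d(a)>2^t+2^{\lfloor t/2\rfloor};
\end{equation}
see \cite[Section 8]{Ka} for its place among the known bounds. Their proof introduces character sums over the additive cosets of $\F_{2^t}$ and estimates their mean square by a group ring computation. It then picks a coset with a large sum and averages $W_d$ against a weight function built from that coset.

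In Section 2 we dispense with the coset sums, the group ring and the weight function. We count the obvious solutions of one pair of conditions, and then use the inequality $\sum g_j^2\leq(\sum g_j)^2$ for nonnegative numbers. This proves a little more than (\ref{flx}), although it does not prove Conjecture~\ref{conj}. In Section 3 we reprove the other theorems of \cite{FLX}. There the hardest step, finding the multiplicities of $\pm4\cdot2^t$ and $\pm6\cdot 2^t$ when $d=3+2^{t+1}$, reduces to multiplying six signs. Both sections use only basic facts about finite fields.

From now on $m=2t$, $Q=2^t$, $L=\F_Q$ and $\bar x=x^Q$. The absolute traces of $\F$ and $L$ are $\Tr=\Tr_m$ and $\Tr_t$, and the corresponding characters are $\chi=(-1)^{\Tr_m}$ and $\psi=(-1)^{\Tr_t}$.

\section{A two-moment bound on the minimum weight of $\C_d$}

For $a\in L$ and $x\in\F$ we have $\chi(ax)=\psi(a(x+\bar x))$. Hence $\chi$ is trivial on $L$, and
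\begin{equation}\label{orth}
\sum_{a\in L}\chi(ax)=\begin{cases}Q&\text{if }x\in L,\\0&\text{if }x\notin L.\end{cases}
\end{equation}

\begin{lemma}\label{moments}
We have $\sum_{a\in L^*}W_d(a)=Q^2$ and $\sum_{a\in L^*}W_d(a)^2\geq 2Q^3$.
\end{lemma}

\begin{proof}
As $W_d(0)=0$, we may sum over all of $L$. By (\ref{orth}), the first sum is $Q\sum_{x\in L}\chi(x^d)=Q^2$.

Let $N$ be the number of pairs $(x,y)\in\F^2$ with $x+y\in L$ and $x^d+y^d\in L$. All pairs in $L^2$ qualify, and so do $(x,x)$ and $(x,\bar x)$ for $x\notin L$. Thus $N\geq Q^2+2(Q^2-Q)$. On the other hand, (\ref{orth}) gives
\[
Q^2N=\sum_{a,b\in L}\Big(\sum_{x\in\F}\chi(bx^d+ax)\Big)^2=Q^4+(Q-1)\sum_{a\in L}W_d(a)^2.
\]
Here $Q^4$ is the contribution of $b=0$; every other $b$ is $\lambda^d$ for some $\lambda\in L^*$, and then the inner sum is $W_d(a/\lambda)$. So $(Q-1)\sum_{a\in L} W_d(a)^2\geq 2Q^2(Q^2-Q)$, as required.
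\end{proof}

\begin{thm}\label{bound}
Let $m=2t$ with $t\geq2$, and let $\gcd(d,2^m-1)=1$. Then some $a\in\F_{2^t}^*$ satisfies
\[
W_d(a)\geq\frac{2^t}{1-2^{-t/2}}>2^t+2^{t/2}+1.
\]
In particular, every $[2^m-1,2m]$ code $\C_d$ has minimum distance less than $2^{m-1}-2^{t-1}-2^{t/2-1}$.
\end{thm}

\begin{proof}
Let $M$ be the maximum of $W_d$ on $L^*$. The numbers $M-W_d(a)$, $a\in L^*$, are nonnegative, so Lemma~\ref{moments} gives
\begin{align*}
0&\leq\Big(\sum_{a\in L^*}\big(M-W_d(a)\big)\Big)^2-\sum_{a\in L^*}\big(M-W_d(a)\big)^2\\
&\leq\big((Q-1)M-Q^2\big)^2-\big((Q-1)M^2-2Q^2M+2Q^3\big)\\
&=(Q-2)\big(Q(M-Q)^2-M^2\big).
\end{align*}
Since $Q>2$ and $M\geq Q^2/(Q-1)>Q$, it follows that $M-Q\geq M/\sqrt Q$. This is the stated bound on $M$. In dimension $2m$ the word $c(1,a)$ is nonzero, so the last assertion follows from (\ref{weight}).
\end{proof}

\noindent{\bf Remarks.} (1) If $t=1$, then $\Tr(x^d)=\Tr(x)$ and $W_d(1)=4$. So (\ref{flx}) holds for all $t\geq 1$.

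(2) The first identity of Lemma~\ref{moments} is well known; see \cite[Lemma 2.1]{FLX} or \cite[Lemma 2.5]{AKL}. The ideas of restricting $a$ to $L$ and of pairing $x$ with $\bar x$ come from \cite{FLX}, whose mean square estimate for coset sums is equivalent, by Parseval's identity, to the inequality in Lemma~\ref{moments}. Expressing a moment as a number of solutions is a standard method \cite{He}. The last step is the classical lower bound for a maximum in terms of mean and variance, as in \cite{WS}. The saving comes from applying these two tools to $W_d$ on $L^*$ directly.

\section{The Walsh spectrum for the exponents $d=1+2^i+2^{i+t}$}

Let $d=1+k+kQ$ with $k=2^i$, still assuming $\gcd(d,q-1)=1$. We begin with a reduction to sums over $L$, following \cite{CD} and \cite{FLX}. Choose $\omega\in\F$ with $\omega+\bar\omega=1$, and put $\nu=\omega\bar\omega\in L$. Both $\{1,\omega\}$ and $\{1,\bar\omega\}$ are bases of $\F$ over $L$. For $x=y+z\omega$ and $y,z,a,b\in L$, the identity $x^d=x(x\bar x)^k$ gives
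\begin{align*}
\Tr_m\big(x^d+(a+b\bar\omega)x\big)
&=\Tr_t\big(z(y^2+yz+\nu z^2)^k+az+by\big)\\
&=\Tr_t\big((z+z^{2k+2}+b^{2k})y^{2k}+\nu^kz^{2k+1}+az\big).
\end{align*}
Summing over $y$ and $z$, we obtain
\begin{equation}\label{fibresum}
W_d(a+b\bar\omega)=Q\sum_{z\in S_b}\psi(\nu^kz^{2k+1}+az),\qquad
S_b=\{z\in L: z^{2k+2}+z=b^{2k}\}.
\end{equation}
As $d\equiv 2k+1\pmod{Q-1}$, the integer $2k+1$ is prime to $Q-1$, so $S_0=\{0,1\}$. Now $W_d(0)=0$ forces $\psi(\nu^k)=-1$, and therefore
\begin{equation}\label{onL}
W_d(a)=Q\big(1-\psi(a)\big),\qquad a\in L.
\end{equation}
This equals $2Q$ for half of the $a\in L$, which recovers the following result of \cite{FLX}.

\begin{thm}
Every exponent $d=1+2^i+2^{i+t}$ prime to $2^m-1$ satisfies Conjecture~\ref{conj}.
\end{thm}

Now take $i=1$, so that $k=2$ and $d=3+2^{t+1}$. Since $d\equiv5\pmod{Q-1}$ and $d\equiv1\pmod{Q+1}$, the condition $\gcd(d,q-1)=1$ means that $4\nmid t$. The next theorem is due to Cusick and Dobbertin \cite{CD} for odd $t$, and to Feng, Leung and Xiang \cite{FLX} for even $t\geq 6$.

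\begin{thm}\label{spectrum}
Let $t\geq2$, $4\nmid t$ and $d=3+2^{t+1}$. The values of $W_d$ on $\F_{2^{2t}}$ have the following multiplicities.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}\hline
W_d(\cdot)& t\text{ odd}& t\equiv2\pmod 4\\\hline
0&3\cdot2^{2t-2}&2^{2t-1}-2^{2t-5}-2^{t-1}+2^{t-3}\\
\pm2^t&0&(2^{2t}+2^t)/5\ \text{ each}\\
\pm2^{t+1}&2^{2t-3}\pm2^{t-2}&2^{2t-4}\pm2^{t-2}\\
\pm2^{t+2}&0&(2^{2t-6}-2^{t-4})/5\ \text{ each}\\\hline
\end{array}
\]
\end{thm}

The sets $S_b$, $b\in L$, are the fibres of the map $z\mapsto z^6+z$ on $L$. Let $n_s$ be the number of fibres of size $s$. As in \cite{FLX}, we find these numbers by means of the Dickson polynomial $D(Y)=Y^5+Y^3+Y$, which satisfies $D(u+u^{-1})=u^5+u^{-5}$.

\begin{lemma}\label{fibres}
If $t$ is odd, then $n_2=Q/2$. If $t\equiv2\pmod4$, then
\[
n_1=\frac{2(Q+1)}5,\qquad n_2=\frac Q4,\qquad n_6=\frac{Q-4}{60}.
\]
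In both cases there are no other nonempty fibres.
\end{lemma}

\begin{proof}
For $y,z\in L^*$, the elements $z$ and $z(1+y)$ lie in the same fibre exactly when $D(y)=z^{-5}$. Also $z\mapsto z^{-5}$ permutes $L^*$. So the number of nonzero $z$ lying in fibres of size $s$ equals the number of $v\in L^*$ for which $D(y)=v$ has $s-1$ solutions in $L^*$.

Let $G=\{u\in\F:u\bar u=1\}$, a cyclic group of order $Q+1$ with $G\cap L^*=\{1\}$. For $y\in L^*$, the roots of $X^2+yX+1$ either lie in $L$ or are conjugate over $L$. Hence $y=u+u^{-1}$ matches the elements $y\in L^*$ with the $Q/2-1$ pairs $\{u,u^{-1}\}$ in $L^*\setminus\{1\}$ and the $Q/2$ such pairs in $G\setminus\{1\}$. Write $v=w+w^{-1}$ in the same way. The solutions of $D(y)=v$ then correspond bijectively to the fifth roots of $w$ in whichever of the groups $L^*$, $G$ contains $w$.

There is exactly one such root if $w\in L^*$ or if $t$ is odd, because the order of the group is then prime to $5$. If $t\equiv2\pmod4$, then $5\mid Q+1$. In that case $\frac12\big(\frac{Q+1}5-1\big)=\frac{Q-4}{10}$ of the pairs $\{w,w^{-1}\}$ in $G\setminus\{1\}$ give five roots, and the other $\frac{2(Q+1)}5$ give none. Finally, $z=0$ lies in a fibre of size $2$. So $2n_2=Q$ for odd $t$, while $n_1=\frac{2(Q+1)}5$, $2n_2=\frac Q2$ and $6n_6=\frac{Q-4}{10}$ for even $t$.
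\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Fix $b\in L^*$ with $s=|S_b|>0$. By (\ref{fibresum}),
\[
\sigma(a):=W_d(a+b\bar\omega)/Q=\sum_{z\in S_b}\psi(\nu^2z^5+az),\qquad a\in L,
\]
is a sum of $s$ signs. If $s=6$, then $S_b$ consists of all the roots of $Z^6+Z+b^4$, and Newton's identities give $\sum_{z\in S_b}z=0$ and $\sum_{z\in S_b}z^5=1$. The product of the six signs is therefore $\psi(\nu^2)=-1$. So an odd number of them are negative, and $\sigma(a)\in\{0,\pm4\}$.

Thus for $s=1,2,6$ the function $\sigma$ takes values in $\{0,\pm h\}$, with $h=1,2,4$ respectively. Since $0\notin S_b$, orthogonality of characters gives $\sum_a\sigma(a)=0$ and $\sum_a\sigma(a)^2=sQ$. Hence each of $h$ and $-h$ occurs $sQ/(2h^2)$ times.

Empty fibres contribute only zeros. By (\ref{onL}), the fibre $S_0$, of size $2$, contributes each of the Walsh coefficients $2Q$ and $0$ exactly $Q/2$ times. Altogether, $\pm Q$, $\pm2Q$ and $\pm4Q$ have multiplicities
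\[
\frac{n_1Q}{2},\qquad\frac{(n_2\pm1)Q}{4},\qquad\frac{3n_6Q}{16},
\]
respectively, and the rest of the $Q^2$ coefficients vanish. Inserting the values from Lemma~\ref{fibres} gives the table.
\end{proof}

\end{document}
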